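\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1 \rVert^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Bounds on the self-intersection of rational unicuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rational plane curve whose only singularity is a cusp has non-negative self-intersection after the cusp is minimally resolved. This answers a question left open by Daigle and Melle-Hern\'andez. We also show that this self-intersection is at most four whenever the complement of the curve has non-negative logarithmic Kodaira dimension. Both bounds are attained. To obtain the lower bound, we determine which positive integer surgeries on an algebraic knot bound negative-definite 4-manifolds. This also computes the slicing degree of every algebraic knot.
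\end{abstract}

\maketitle

\section{Introduction}
An irreducible curve $C\subset\CP^2$ is {\em rational unicuspidal} if it is rational, has exactly one singular point, and has only one branch at that point. Let $d$ be its degree and let $m_1\geq\dotsb\geq m_r\geq 2$ be the multiplicities at the points blown up in the minimal resolution of the cusp. The strict transform of $C$ is then a smooth rational curve with self-intersection
\[\nu(C)=d^2-\sum_{i=1}^r m_i^2.\]
Daigle and Melle-Hern\'andez call $C$ {\em non-negative} if $\nu(C)\geq 0$. They developed a structure theory for non-negative curves and observed that every known example is non-negative, leaving open whether this is always so \cite{DM}. Our first result shows that it is.

\begin{thm}\label{thm:lower}
Every rational unicuspidal curve $C\subset\CP^2$ satisfies $\nu(C)\geq 0$.
\end{thm}

There is also a bound in the other direction. To state it, set
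\begin{equation}\label{eq:N}
N=m_r+\sum_{i=1}^r m_i^2.
\end{equation}
In the minimal resolution with normal crossings, the strict transform of $C$ has self-intersection $d^2-N$. Yoshihara showed that this is at most $-2$ unless the logarithmic Kodaira dimension $\bar\kappa(\CP^2\setminus C)$ is $-\infty$ \cite{Yos}.

\begin{thm}\label{thm:upper}
If $C$ is a rational unicuspidal curve with $d^2\leq N-2$, then
\[0\leq\nu(C)\leq 4.\]
If, in addition, $m_1,\dotsc,m_r$ have a common factor, then $\nu(C)\in\{1,4\}$.
\end{thm}

The values $0$, $1$ and $4$ all occur, as we recall in Section~\ref{sec:examples}. Theorem~\ref{thm:lower} removes the hypothesis from the main results of \cite{DM}. In particular, it has the following consequence.

\begin{cor}\label{cor:pencil}
Every rational unicuspidal curve belongs to a pencil of plane curves whose general member is rational and whose only base point is the cusp.
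\end{cor}

Rational unicuspidal curves have been classified when the cusp has one or two Newton pairs \cite{FLMN,Bod}, when $\bar\kappa\leq 1$ (see \cite{Tono1} and the references in \cite{DM}), and under Palka's Negativity Conjecture \cite{PP}. In those cases $\nu(C)$ can be read from the lists. The theorems above make no assumption on the cusp or on the complement. They do not complete the classification, and we discuss what remains at the end of the paper.

Theorem~\ref{thm:lower} is deduced from a result on Dehn surgery. By an {\em algebraic knot} we mean the link of a singular plane curve branch. All manifolds are smooth, compact and oriented, and a 4-manifold with $b_2=0$ counts as negative-definite.

\begin{thm}\label{thm:fillings}
Let $K$ be an algebraic knot with multiplicity sequence $(m_1,\dotsc,m_r)$ and let $k$ be a positive integer. The following are equivalent:
\begin{enumerate}[(i)]
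\item $k\geq m_1^2+\dotsb+m_r^2$;
\item $K$ bounds a smooth disk of self-intersection $-k$ in a connected sum of $B^4$ with copies of $\overline{\CP}^2$;
\item $S^3_k(K)$ bounds a negative-definite 4-manifold.
\end{enumerate}
\end{thm}

The least $k\geq0$ for which (ii) holds is Qin's slicing degree \cite{Qin}. Since blowing up a point of the disk increases $k$ by one, every algebraic knot has slicing degree $\sum m_i^2$.

Our approach resembles McCoy's proof that the alternating surgery slopes of a knot lie in an interval $[N-1,N+1]$ \cite{McC}. His integer $N$ is given by the formula \eqref{eq:N}, with the stable coefficients of a changemaker lattice in place of the $m_i$. His upper bound comes from a sublattice of a diagonal lattice containing a chain of vectors of norm two. The length of the chain varies with the slope, and the vectors meeting the chain bound this length in terms of the smallest stable coefficient. We consider slopes below $N$. Here the chain has length $N-k$, and we bound its length by the smallest multiplicity.

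For torus knots, Theorem~\ref{thm:fillings} is due to Owens and Strle, who also treated rational slopes \cite{OS}. The lattice we use is theirs, and Proposition~\ref{prop:lattice} is in substance the integer case of their obstruction, for which we give a short proof. The additional point is that this same lattice is bounded by surgery on every cable with the same cabling parameters (Proposition~\ref{prop:cable}). Thus only the last Newton pair of the cusp enters the argument. Rational homology balls bounded by surgeries on torus knots and cables are studied in \cite{AGLL}. The upper bound in Theorem~\ref{thm:upper} combines the lattice with the restrictions that Borodzik and Livingston derived from the Heegaard Floer $d$-invariants \cite{BL}.

\section{Cusps and cables}
In this section we express $N$ in terms of the last cabling of an algebraic knot. We then construct the 4-manifold to which Donaldson's theorem will be applied. We write $J_{p,q}$ for the cable of a knot $J$ that winds $p$ times along the Seifert longitude and $q$ times along the meridian.

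\subsection{Continued fractions}\label{sec:cf}
Let $q>p\geq 2$ be coprime and write
\[\frac qp=c_0+\cfrac{1}{c_1+\cfrac{1}{\ddots+\cfrac{1}{c_t}}},\]
where the $c_i$ are positive integers, $t\geq1$ and $c_t\geq 2$. Set $\mu=\mu(p,q)=c_t$. This is the last term greater than one in the sequence of remainders $p=r_0>r_1>\dotsb>r_t=1$ of the Euclidean algorithm.

Let $h/g$ be the penultimate convergent and let $h'/g'$ be the one before it, where $(h',g')=(1,0)$ if $t=1$. Then
\begin{equation}\label{eq:convergents}
p=\mu g+g',\qquad q=\mu h+h',\qquad \eta:=qg-ph=(-1)^{t-1}.
\end{equation}
We have $t=1$ if and only if $q\equiv 1\bmod p$, and in this case $g=1$ and $p=\mu$. If $t\geq2$, then $g'\geq 1$ and $1\leq h'<h$. If $t\geq 3$, then $g'<g$. In particular, $g\geq 2$ whenever $t\geq 2$ and $\eta=1$.

Define $0<q^*<p$ and $0<p^*<q$ by $qq^*\equiv 1\bmod p$ and $pp^*\equiv 1\bmod q$. These satisfy
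\begin{equation}\label{eq:sum}
\frac{q^*}{p}+\frac{p^*}{q}=1+\frac1{pq}.
\end{equation}

\begin{lem}\label{lem:legs}
One of the numbers $p/q^*$ and $q/p^*$ lies in $[\mu,\mu+1)$ and the other lies in $(1,2)$.
\end{lem}
\begin{proof}
If $\eta=1$, then $t$ is odd and $q^*=g$, so $p/q^*=\mu+g'/g$ with $0\leq g'<g$. If $\eta=-1$, then $t$ is even and $p^*=h$, so $q/p^*=\mu+h'/h$ with $h'<h$. Since $\mu\geq 2$, the statement about the other number follows from \eqref{eq:sum}.
\end{proof}

\subsection{Algebraic knots}\label{sec:algebraic}
We recall some standard facts about plane curve branches, which can be found in \cite{EN,Wall}. Let $K$ be the link of a branch with Newton pairs $(p_1,b_1),\dotsc,(p_e,b_e)$, where $p_i\geq 2$ and $b_1>p_1$. Set $q_1=b_1$ and $q_{i+1}=p_ip_{i+1}q_i+b_{i+1}$, and write $(p,q)=(p_e,q_e)$. Then $q>p$ and $K=J_{p,q}$, where $J$ is the algebraic knot given by the first $e-1$ pairs, or the unknot if $e=1$.

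The semigroup $\Gamma$ of the branch is generated by $q$ and $p\Gamma_J$. Here $\Gamma_J$ is the semigroup of $J$, which omits exactly $G$ non-negative integers, where $G$ is the genus of $J$. Moreover,
\begin{equation}\label{eq:genusK}
\sum_{i=1}^r m_i(m_i-1)=2\,\mathrm{genus}(K)=2pG+(p-1)(q-1).
\end{equation}

The multiplicity sequence of the minimal resolution with normal crossings is obtained from $(m_1,\dotsc,m_r)$ by appending ones, and can be computed inductively. One multiplies the corresponding sequence for $J$ (empty if $e=1$) by $p$. One then appends the side lengths of the squares into which the Euclidean algorithm cuts a $p\times b_e$ rectangle.

\begin{lem}\label{lem:N}
We have $m_r=\mu(p,q)$ and $N=pq$. If $q\equiv1\bmod p$, then every $m_i$ is divisible by $p$. Otherwise the $m_i$ have no common factor.
\end{lem}
\begin{proof}
The squares in the last rectangle have total area $pb_e$. By induction, the sum of the squares of the whole sequence is $pq$. Since $q\equiv b_e\bmod p$, the sequence consists of multiples of $r_0=p$, including $p$ itself, followed by copies of each of $r_1,\dotsc,r_t$. It ends with exactly $r_{t-1}=\mu$ ones. Thus $m_r=\mu$ and $pq=\mu+\sum m_i^2$. If $t=1$, then every $m_i$ is a multiple of $p$. If $t\geq2$, then the coprime integers $r_{t-2}$ and $r_{t-1}$ both occur among the $m_i$.
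\end{proof}

\subsection{A positive-definite 4-manifold}
Any rational number $\alpha>1$ has a unique expansion
\[\alpha=[a_1,\dotsc,a_l]^-=a_1-1/(a_2-1/(\dotsb-1/a_l))\]
with all $a_i\geq 2$. By an {\em $\alpha$-chain} in a lattice we mean vectors $x_1,\dotsc,x_l$ with $\norm{x_i}=a_i$, $x_i\cdot x_{i+1}=-1$ and $x_i\cdot x_j=0$ for $|i-j|\geq2$.

For $2\leq n<pq$, let $\Lambda(p,q,n)$ be the lattice of the following weighted tree. There is a path of vertices $v_1,\dotsc,v_n$, all of norm two. A $p/q^*$-chain and a $q/p^*$-chain, which we call the {\em legs}, are each joined to $v_n$ by their first vertex. Adjacent vertices have pairing $-1$. This lattice is positive-definite, because \eqref{eq:sum} gives
\[2-\frac{q^*}p-\frac{p^*}q-\frac{n-1}{n}=\frac1n-\frac1{pq}>0.\]

Let $P$ be the corresponding plumbing of disk bundles over spheres. The Seifert fibration of $S^3$ with regular fibre $T_{p,q}$ extends over $S^3_{pq-n}(T_{p,q})$. There is an orientation-preserving and fibre-preserving homeomorphism
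\begin{equation}\label{eq:torus}
S^3_{pq-n}(T_{p,q})\cong\partial P,
\end{equation}
under which the exceptional fibres of $S^3$ of orders $p$ and $q$ correspond to the two legs \cite{Mos}, \cite[Lemma~4.4]{OS}.

\begin{prop}\label{prop:cable}
Let $q>p\geq2$ be coprime and let $2\leq n<pq$. For any knot $J$, the manifold $S^3_{pq-n}(J_{p,q})$ bounds a simply-connected 4-manifold with intersection form $\Lambda(p,q,n)$.
\end{prop}
\begin{proof}
Write $S^3=V\cup V'$ as a union of fibred solid tori, with $T_{p,q}$ in the interior of $V$, where the core of $V'$ is the fibre of order $q$. On $\partial V'$, a regular fibre meets the meridian $m'$ of $V'$ in $q$ points and the meridian $m$ of $V$ in $p$ points. By the definition of a cable, $S^3_{pq-n}(J_{p,q})$ is obtained from $S^3_{pq-n}(T_{p,q})$ by replacing $V'$ with the exterior of $J$. The longitude of $J$ is glued to $m'$ and its meridian is glued to $m$.

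Now consider the usual Kirby diagram of $P$. Write $q/p^*=[a_1,\dotsc,a_l]^-$, let $U$ be the unknot corresponding to the last vertex of this leg, and let $\gamma$ be a meridian of $U$. Under \eqref{eq:torus}, we may identify $V'$ with a neighbourhood of $\gamma$. Let $\lambda\subset\partial V'$ be the zero-framed longitude of $\gamma$ in the diagram. We claim that $\lambda=\pm m$.

Let $y_0$ be the regular fibre, let $y_1,\dotsc,y_l$ be the meridians of the components of the leg, and let $y_{l+1}=m'$. These can all be regarded as classes in $H_1(\partial V')$, with $y_l=\pm\lambda$. Consecutive classes form a basis and, for suitable orientations, $y_{i-1}+y_{i+1}=a_iy_i$. Hence the number $|y_0\cdot\lambda|$ is the numerator of $[a_1,\dotsc,a_{l-1}]^-$, taken to be $1$ if $l=1$. This numerator is the inverse of $p^*$ modulo $q$ lying between $0$ and $q$. Since $p<q$, it equals $p$.

The curves $\lambda$ and $m$ both meet $m'$ once, so we may orient them so that $\lambda=m+jm'$ for some integer $j$. Their intersection numbers with the fibre are both $\pm p$ and differ by $\pm jq$. Since $q\geq3$ is coprime to $p$, it does not divide $2p$. Thus $j=0$, proving the claim.

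Replace $U$ in the diagram by $U\#J$, keeping its framing. This does not change the linking matrix. On the boundary, it replaces $V'$ by the exterior of $J$, with the longitude glued to $m'$ and the meridian glued to $\lambda$. By the claim, for one of the two orientations of $J$ the new boundary is $S^3_{pq-n}(J_{p,q})$.
\end{proof}

\begin{cor}\label{cor:embed}
Under the hypotheses of Proposition~\ref{prop:cable}, suppose that $S^3_{pq-n}(J_{p,q})$ bounds a negative-definite 4-manifold $X$. Then $\Lambda=\Lambda(p,q,n)$ embeds in $\Z^{\rk\Lambda+b_2(X)}$.
\end{cor}
\begin{proof}
Glue $-X$ to the manifold of Proposition~\ref{prop:cable} along their common boundary, which is a rational homology sphere. The result is a closed positive-definite 4-manifold with $b_2=\rk\Lambda+b_2(X)$. Its intersection form contains $\Lambda$ and is diagonal by Donaldson's theorem \cite{Don}.
\end{proof}

\section{Chains in diagonal lattices}
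We now study embeddings of $\Lambda(p,q,n)$ in $\Z^M$. The symbols $e_i$ and $f$ denote elements of an orthonormal basis.

\subsection{Two lemmas on chains}
The first lemma is well known.

\begin{lem}\label{lem:twos}
Let $v_1,\dotsc,v_l\in\Z^M$ be a chain of vectors of norm two. Suppose that some $w\in\Z^M$ satisfies $w\cdot v_l=-1$ and $w\cdot v_i=0$ for $i<l$. Then there is an orthonormal basis in which $v_i=e_i-e_{i+1}$ for all $i$.
\end{lem}
\begin{proof}
Consecutive vectors have odd pairing, so their supports share exactly one element. Suppose that $j\geq i+2$. Since $v_i$ and $v_j$ are orthogonal, their supports are either disjoint or equal. If they were equal, then $v_i\equiv v_j\bmod 2$. However, $v_{j+1}$, or $w$ if $j=l$, pairs evenly with $v_i$ and oddly with $v_j$. Hence the supports are disjoint. The lemma follows by ordering the basis and choosing signs.
\end{proof}

The second lemma estimates the projection of a unit vector onto a chain. Estimates of this kind appear in the work of Lecuona and Lisca \cite{LL} and of Issa and McCoy \cite{IM}.

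\begin{lem}\label{lem:projection}
Let $x_1,\dotsc,x_l\in\Z^M$ be an $\alpha$-chain and let $e\in\Z^M$ be a unit vector with $e\cdot x_1\neq0$. Then the orthogonal projection of $e$ onto the real span of the chain has norm at least $1/\alpha$.
\end{lem}
\begin{proof}
Let $D_i$ be the Gram determinant of $x_1,\dotsc,x_i$, with $D_0=1$ and $D_{-1}=0$. Then $D_i=a_iD_{i-1}-D_{i-2}$, so the $D_i$ are strictly increasing. This recursion also shows that the vectors
\[z_i=D_0x_1+D_1x_2+\dotsb+D_{i-1}x_i\]
are pairwise orthogonal, with $\norm{z_i}=D_{i-1}D_i$. Setting $s_i=e\cdot z_i$, the projection of $e$ has norm
\begin{equation}\label{eq:projection}
\sum_{i=1}^l\frac{s_i^2}{D_{i-1}D_i}\leq 1.
\end{equation}

We have $s_1\neq0$. Suppose that $s_i=0$ for some $i$, chosen minimal. Since $s_i=s_{i-1}+D_{i-1}(e\cdot x_i)$, the integer $s_{i-1}$ is a non-zero multiple of $D_{i-1}$. The corresponding term of \eqref{eq:projection} is then at least $D_{i-1}/D_{i-2}>1$, which is impossible.

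So every $s_i$ is a non-zero integer and the norm is at least $\sum_i 1/(D_{i-1}D_i)$. This last sum is the norm of the vector in the real span that pairs to $1$ with $x_1$ and to $0$ with the other $x_i$. It is therefore the top left entry of the inverse Gram matrix, which is $1/\alpha$.
\end{proof}

\subsection{The length of the central chain}

\begin{prop}\label{prop:lattice}
If $\Lambda(p,q,n)$ embeds in $\Z^M$ for some $M$, then $n\leq\mu(p,q)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:legs}, one leg is an $\alpha$-chain with $\mu\leq\alpha<\mu+1$ and the other begins with a vertex of norm two. Let $u$ and $u'$ be their respective first vertices, so that $\norm{u}=\lceil\alpha\rceil$ and $\norm{u'}=2$. By Lemma~\ref{lem:twos}, we may assume that $v_i=e_i-e_{i+1}$ for $1\leq i\leq n$. Every vertex of either leg is orthogonal to $v_1,\dotsc,v_{n-1}$, and so has the same coefficient on each of $e_1,\dotsc,e_n$.

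The two legs span orthogonal subspaces. If a unit vector paired non-trivially with both $u$ and $u'$, then Lemma~\ref{lem:projection} and \eqref{eq:sum} would show that its norm exceeds one. Hence $u$ and $u'$ have disjoint supports. Both pair non-trivially with $v_n=e_n-e_{n+1}$, so one of them has a non-zero coefficient on $e_n$. That vector has non-zero coefficients on all of $e_1,\dotsc,e_n$, and its norm is at least $n$.

If this vector is $u'$, then $n\leq2\leq\mu$. If it is $u$, then $n\leq\lceil\alpha\rceil\leq\mu+1$. Suppose that $n=\mu+1$. Then $u=\pm(e_1+\dotsb+e_n)$, and $\alpha$ is not an integer, so this leg has a second vertex $u_2$. But $u\cdot u_2$ is divisible by $n$, which contradicts $u\cdot u_2=-1$.
\end{proof}

When $q\equiv1\bmod p$, an embedding of full rank can be written down explicitly.

\begin{prop}\label{prop:fullrank}
Let $q=ph+1$, where $h\geq1$, and suppose that $\Lambda=\Lambda(p,q,n)$ embeds in $\Z^{\rk\Lambda}$. Then there are integers $x$ and $z$ such that
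\[p-n=x^2,\qquad pq-n=(pz+x)^2\qquad\text{and}\qquad z\equiv h\bmod 2.\]
\end{prop}
\begin{proof}
We have $p/q^*=p$ and $q/p^*=[2,\dotsc,2,h+1]^-$, where there are $p-1$ twos before the last entry. Thus $\Lambda$ has rank $n+p+1$. Its vertices are a chain $v_1,\dotsc,v_{n+p-1}$ of vectors of norm two, a vertex $u$ of norm $p$ adjacent to $v_n$, and a vertex $w$ of norm $h+1$ adjacent to $v_{n+p-1}$. By Lemma~\ref{lem:twos}, we may assume that $v_i=e_i-e_{i+1}$. Let $f$ be the one remaining basis vector. The pairings with the $v_i$ show that
\begin{align*}
u&=a(e_1+\dotsb+e_n)+(a+1)(e_{n+1}+\dotsb+e_{n+p})+xf,\\
w&=c(e_1+\dotsb+e_{n+p})+e_{n+p}+yf
\end{align*}
for some integers $a$, $c$, $x$ and $y$.

Since $\norm{u}=p$, either $a=x=0$, or $a=-1$ and $p=n+x^2$. The first possibility gives $u\cdot w=cp+1\neq0$, so the second holds. The condition $u\cdot w=0$ now reads $xy=cn$. Set $z=cx+y$. Then $zx=cp$ and
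\[h=\norm{w}-1=(n+p)c^2+y^2+2c=z^2+2c.\]
Hence $z\equiv h\bmod2$ and
\[pq-n=p^2h+x^2=p^2z^2+2pzx+x^2=(pz+x)^2.\qedhere\]
\end{proof}

\section{Unicuspidal curves}
We are now in a position to prove the results stated in the introduction.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
Suppose that (i) holds. Inside a Milnor ball, the branch is a singular disk bounded by $K$. Resolve it by $r$ blow-ups, and then blow up $k-\sum m_i^2$ further points on it. The strict transform is a disk as in (ii).

Suppose that (ii) holds. Attaching a 2-handle along $K$ with framing $k$ gives a 4-manifold with boundary $S^3_k(K)$, non-degenerate intersection form and $b_2^+=1$. The disk and the core of the handle form a sphere $S$ of self-intersection zero, whose rational homology class is non-zero. Surgery on $S$ produces a 4-manifold with the same boundary and with rational intersection form $[S]^\perp/\langle[S]\rangle$. This form is negative-definite, so (iii) holds.

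Finally, suppose that (iii) holds. Write $K=J_{p,q}$ as in Section~\ref{sec:algebraic} and let $n=pq-k$. If $n\geq2$, then Corollary~\ref{cor:embed} and Proposition~\ref{prop:lattice} give $n\leq\mu(p,q)$. This inequality holds trivially if $n<2$. By Lemma~\ref{lem:N}, we obtain $k\geq N-m_r=\sum m_i^2$.
\end{proof}

Let $C$ be a rational unicuspidal curve and let $K$ be the link of its cusp. A regular neighbourhood of $C$ is obtained from a Milnor ball by attaching a 2-handle along $K$ with framing $d^2$. Its complement in $\CP^2$ is a rational homology ball (see \cite{BL}). After reversing the orientation of this ball, we see that $S^3_{d^2}(K)$ bounds a 4-manifold with $b_2=0$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Theorem~\ref{thm:fillings} with $k=d^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pencil}]
Resolve the cusp minimally. Then blow up $\nu(C)\geq0$ more times, each time at the point of the strict transform lying over the cusp. We obtain a smooth rational curve of self-intersection zero on a rational surface. Such a curve is a fibre of a $\CP^1$-fibration, and the images of the fibres in $\CP^2$ form the required pencil.
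\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:lower} uses the complex structure only near the cusp. It applies to any embedded sphere of non-zero degree in $\CP^2$ that is smooth away from one point, where it is modelled on a plane curve branch. In particular, it applies to the rational unicuspidal symplectic curves of \cite{GS}.
\end{rem}

\subsection{Counting elements of the semigroup}
The upper bound requires the following result.

\begin{thm}[Borodzik--Livingston \cite{BL}]\label{thm:BL}
Let $\Gamma$ be the semigroup of the cusp of a rational unicuspidal curve of degree $d$. For $0\leq j\leq d-2$, the number of elements of $\Gamma$ in $[0,jd]$ is
\[T_j=\tfrac12(j+1)(j+2).\]
\end{thm}

We will compare this with a lower bound that involves the companion $J$ only through its genus $G$. In the notation of Sections~\ref{sec:cf} and \ref{sec:algebraic}, set
\[s=\frac gp,\qquad j_0=h+g(1-2G),\qquad \omega_l=\frac{1-\eta}{2}\Big(ls-\frac1p\Big)-(l-1)s.\]

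\begin{lem}\label{lem:count}
Let $X$ and $l\geq1$ be integers with $lg\leq p$. The number of elements $p\gamma+iq\leq X$ of $\Gamma$ with $\gamma\in\Gamma_J$ and $0\leq i<lg$ is at least
\[B_l(X)=l\lfloor sX+\omega_l\rfloor+\frac{l(j_0+1-lgh)}{2}.\]
\end{lem}
\begin{proof}
Different values of $i$ give different residues modulo $p$. For any real $y$, the semigroup $\Gamma_J$ has at least $\lfloor y\rfloor+1-G$ elements not exceeding $y$. So the number in question is at least
\begin{equation}\label{eq:rows}
lg(1-G)+\sum_{i=0}^{lg-1}\Big\lfloor\frac{X-iq}{p}\Big\rfloor.
\end{equation}
Let $\Psi(X)$ be the sum of the first $g$ of these floors, and let $\kappa=(1-\eta)(g-1)/2$. We claim that
\begin{equation}\label{eq:Psi}
\Psi(X)=\Big\lfloor\frac{gX+\kappa}{p}\Big\rfloor-\frac{(g-1)(h+1)}{2}.
\end{equation}

The difference $\Psi(X)-\Psi(X-1)$ is one if $X\equiv iq\bmod p$ for some $0\leq i<g$, and is zero otherwise. Since $gq\equiv\eta\bmod p$, this condition says that $gX+\kappa$ is congruent to one of $0,\dotsc,g-1$. Hence the two sides of \eqref{eq:Psi} differ by a constant. Averaging over $p$ consecutive values of $X$, we find that $\Psi(X)-\lfloor(gX+\kappa)/p\rfloor$ equals
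\[-\frac{(g-1)(gq+p-1)+2\kappa}{2p}=-\frac{(g-1)(h+1)}2,\]
as claimed.

Now divide the sum in \eqref{eq:rows} into $l$ blocks of $g$ consecutive terms, numbered by $0\leq b<l$. The block numbered $b$ has sum
\[\Psi(X-bgq)=\Psi(X-b\eta)-bgh.\]
Therefore \eqref{eq:rows} equals
\[\sum_{b=0}^{l-1}\Big\lfloor sX-b\eta s+\frac\kappa p\Big\rfloor+\frac{l(j_0+1-lgh)}2.\]
The smallest of the numbers $-b\eta s+\kappa/p$ is $\omega_l$, which gives the lemma.
\end{proof}

\subsection{The upper bound}
Let $C$ satisfy $d^2\leq N-2$. Write $\nu=\nu(C)$ and $n=N-d^2$. By Lemma~\ref{lem:N}, we have
\[d^2=pq-n,\qquad \nu=\mu-n\qquad\text{and}\qquad n\geq2.\]
Since $C$ is rational, the genus formula gives
\begin{equation}\label{eq:genusC}
(d-1)(d-2)=\sum_{i=1}^r m_i(m_i-1).
\end{equation}
We treat separately the two cases in Lemma~\ref{lem:N}.

\begin{prop}\label{prop:divisible}
If $q\equiv1\bmod p$, then $\nu\in\{1,4\}$.
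\end{prop}
\begin{proof}
Here $p=\mu$ and $q=ph+1$. The integers $m_i/p$ have sum of squares $h$, by Lemma~\ref{lem:N}, so their sum $\ell$ satisfies $\ell\equiv h\bmod2$. Since $S^3_{d^2}(K)$ bounds a rational homology ball, Corollary~\ref{cor:embed} provides an embedding of full rank. By Proposition~\ref{prop:fullrank}, after changing the signs of $x$ and $z$ if necessary, we have
\[\nu=x^2,\qquad d=pz+x\qquad\text{and}\qquad z\equiv\ell\bmod2.\]
Equation \eqref{eq:genusC} can be written as $3d-2=p\ell+\nu$, and hence as
\[p(3z-\ell)=(x-1)(x-2).\]
Thus $2p$ divides $(x-1)(x-2)$. If $x\notin\{1,2\}$, then this product is positive, and so
\[(x-1)(x-2)\geq2p=2x^2+2n\geq 2x^2+4.\]
This rearranges to $(x+1)(x+2)\leq0$, which forces $x\in\{-1,-2\}$. In every case $x^2\in\{1,4\}$.
\end{proof}

\begin{prop}\label{prop:coprime}
If $q\not\equiv1\bmod p$, then $\nu\leq4$.
\end{prop}
\begin{proof}
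Suppose that $\nu\geq5$. We will find $j$ for which Theorem~\ref{thm:BL} fails. Set
\[\rho=sd,\qquad \varepsilon=\frac1s-n\qquad\text{and}\qquad \delta=s\Big(n-1-\frac\eta g\Big).\]
Since $g'\geq1$, equation \eqref{eq:convergents} gives $\varepsilon=\nu+g'/g\geq5+1/g$. We also have $\mu\geq7$ and $d^2\geq p(p+1)-\mu>p^2$, so that $d>p>7g$. Recall that $g\geq2$ if $\eta=1$. It follows that
\begin{equation}\label{eq:delta}
0<\delta<1\qquad\text{and}\qquad \delta d\geq3sn.
\end{equation}
For the second inequality, note that $n-1-\eta/g>n/2$ and $d>7$ if $\eta=-1$, while $n-1-\eta/g\geq n/4$ and $d>14$ if $\eta=1$.

Equations \eqref{eq:genusK} and \eqref{eq:genusC} give $3d=q+p+1-n-2pG$. Multiplying this by $s$, and multiplying $d^2=pq-n$ by $s^2$, we obtain
\begin{equation}\label{eq:rho}
j_0=3\rho+\delta\qquad\text{and}\qquad gh=\rho^2-\eta s+ns^2.
\end{equation}
In particular, $0<j_0<3d/7+1\leq d-2$.

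Let $j$ be an integer and put $\tau=j-l\rho$. The number $j\rho+\omega_l$ lies in $\frac1p\Z$, so its floor is at least $j\rho+\omega_l-1+1/p$. Substituting this and \eqref{eq:rho} into the definition of $B_l$ gives
\begin{equation}\label{eq:B}
B_l(jd)\geq T_j-l+E,
\end{equation}
where
\[E=-\frac{(\tau+1)(\tau+2)}2+\frac l2\Big(1+\delta-(l-2)s+\frac{1+\eta}p-lns^2\Big).\]

\smallskip
\noindent{\em Case 1: $j_0$ is not divisible by three.} Take $l=3$ and $j=j_0$, so that $\tau=\delta$. Define $x=(\varepsilon+1+\eta/g)/3$. Then $x\geq2$ and $1-\delta=3sx$. Using $ns=1-s\varepsilon$, we find
\[E\geq\frac{1-\delta^2-3s-9ns^2}{2}=3s\Big(x-2-\frac{3s}2(x^2-\varepsilon)\Big).\]
If $x^2<\varepsilon$, then the right hand side is positive. If $x^2\geq\varepsilon$, then $3sx<1$ shows that the expression in brackets is at least
\[\frac12\Big(x+\frac\varepsilon x\Big)-2\geq\sqrt\varepsilon-2>0.\]
So $E>0$, and \eqref{eq:B} gives $B_3(jd)>T_j-3$.

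The integer $T_j$ is divisible by three, since $j$ is not. The integers $g$ and $h$ are coprime, so $j_0+1\equiv g+h+1\equiv gh\bmod2$. This shows that $B_3(jd)$ is also divisible by three. Therefore $B_3(jd)\geq T_j$.

By \eqref{eq:delta} and \eqref{eq:rho}, we have
\[jd=3gq-3sn+\delta d\geq3gq.\]
Thus $3gq$ is an element of $\Gamma\cap[0,jd]$. As $3g<p$, its residue modulo $p$ differs from those of the elements counted in Lemma~\ref{lem:count}. Hence $\Gamma\cap[0,jd]$ has more than $T_j$ elements, contradicting Theorem~\ref{thm:BL}.

\smallskip
\noindent{\em Case 2: $j_0=3z$ for an integer $z$.} Take $l=2$ and $j=2z-2$, so that $0\leq j<j_0$ and $\tau=2\delta/3-2$. Since $0<\delta<1$, we have
\[E-1=\frac{4\delta}3-\frac{2\delta^2}9+\frac{1+\eta}p-2ns^2>\delta+\frac{1+\eta}p-2ns^2>s(n-1-2ns).\]
The last expression is positive, because $ns<n/(n+5)$ and $n\geq2$. So \eqref{eq:B} gives $B_2(jd)>T_j-1$.

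On the other hand, $T_j=z(2z-1)\equiv j_0\bmod2$, whereas $B_2(jd)\equiv j_0+1\bmod 2$. Therefore $B_2(jd)\geq T_j+1$. By Lemma~\ref{lem:count}, this again contradicts Theorem~\ref{thm:BL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The lower bound is Theorem~\ref{thm:lower}. The upper bound follows from Propositions~\ref{prop:divisible} and \ref{prop:coprime}. By Lemma~\ref{lem:N}, the multiplicities have a common factor exactly when Proposition~\ref{prop:divisible} applies.
\end{proof}

\section{Examples and questions}\label{sec:examples}
We finish by showing that the bounds are sharp, giving two applications, and recording some problems that remain open. In a multiplicity sequence, $m_{(a)}$ denotes $a$ consecutive copies of $m$.

\subsection{Sharpness of the bounds}

\begin{exam}
Tono's list of curves with $\bar\kappa=1$ contains a curve of degree $41$ with multiplicity sequence $(18_{(4)},9_{(4)},7,2_{(3)})$ \cite{Tono1}. It has $\nu=0$. Orevkov constructed curves of degrees $8$ and $16$ with multiplicity sequences $(3_{(7)})$ and $(6_{(7)})$ \cite{Ore}. They have $\nu=1$ and $\nu=4$, respectively. All three curves satisfy $d^2=N-2$.
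\end{exam}

\begin{exam}
The curve $y^{d-1}z=x^d$ has $\nu=2d-1$, so Theorem~\ref{thm:upper} needs the hypothesis $d^2\leq N-2$. Theorem~\ref{thm:lower} does not extend to curves with several cusps. For each $a\geq1$, Flenner and Zaidenberg found a rational curve of degree $2a+3$ with three cusps, whose multiplicity sequences are $(2a,2_{(a)})$, $(3_{(a)})$ and $(2)$ \cite{FZ}. In the minimal resolution it has self-intersection $5-a$.
\end{exam}

\subsection{Two applications}
Tono proved that a rational unicuspidal curve with $\bar\kappa=2$ satisfies $d^2=N-2$ only if it belongs to one of Orevkov's two families \cite{Tono2}. The curves in these families have $m_r=3$ and $m_r=6$. If $m_r=2$, then Theorem~\ref{thm:lower} gives $d^2\geq N-2$. Combining these facts with Yoshihara's inequality gives the following.

\begin{cor}
If the multiplicity sequence of a rational unicuspidal curve contains a two, then its complement is not of log general type.\qed
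\end{cor}

The second application is to contact topology. For an algebraic knot $K$, the manifold $S^3_k(K)$ is an $L$-space whenever $k\geq2\,\mathrm{genus}(K)-1$ \cite{Hed}. Every symplectic filling of an $L$-space is negative-definite \cite{OSz}. So Theorem~\ref{thm:fillings} and \eqref{eq:genusK} give the following.

\begin{cor}
Let $K$ be an algebraic knot and let $k$ be an integer with
\[\sum_{i=1}^r m_i(m_i-1)-1\leq k<\sum_{i=1}^r m_i^2.\]
Then $S^3_k(K)$ carries no symplectically fillable contact structure.\qed
\end{cor}

\begin{exam}
The $(2,15)$-cable of $T_{2,3}$ is algebraic, with multiplicity sequence $(4,2,2,2)$. These numbers are also its stable coefficients, as computed in \cite{McC}, and $N=30$. Its slicing degree is $28$, and the integer surgeries with $17\leq k\leq27$ have no symplectic fillings.
\end{exam}

\subsection{Further questions}
The Negativity Conjecture would imply that Orevkov's curves are the only rational unicuspidal curves with $\bar\kappa=2$ \cite{PP}. By Tono's theorem, this conclusion amounts to showing that $d^2\leq N-3$ is impossible when $\bar\kappa=2$. Theorem~\ref{thm:upper} and Corollary~\ref{cor:pencil} confine any counterexample to five values of $\nu$ and place it in a rational pencil. We have not been able to rule these cases out.

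\begin{ques}
If $d^2\leq N-2$ and the multiplicities have no common factor, must $\nu(C)=0$?
\end{ques}

Theorem~\ref{thm:fillings} concerns only integer slopes, whereas Owens and Strle found the exact rational threshold for torus knots.

\begin{ques}
For an algebraic knot $K$, what is the infimum of the positive rational slopes for which surgery on $K$ bounds a negative-definite 4-manifold? Does it depend only on the last cabling parameters $(p,q)$?
\end{ques}

\end{document}
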